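\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Inscribing a regular crosspolytope by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Karasev's theorem that every non-angular convex body in $\R^d$, where $d$ is an odd prime power, has an inscribed regular crosspolytope. The only topological tools are the Brouwer degree and general position. The same count proves his theorem on symmetric crosspolytopes inscribed in smoothly embedded spheres.
\end{abstract}

\maketitle

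\section{Introduction}

By a theorem of Schnirelmann~\cite{shn}, every smooth simple closed plane curve passes through the vertices of a square. The corresponding question for a regular octahedron and a convex body in $\R^3$ is Problem~11.5 in the book~\cite{kw}, and Makeev~\cite{mak} answered it for smooth bodies. Karasev extended this answer to all odd prime power dimensions in~\cite{kar} (see also~\cite{kar-fans}), and to powers of two in~\cite{kar-two}. Simple polytopes in $\R^3$ were treated in~\cite{ak}. Our aim is a simpler proof of the results of~\cite{kar}.

\begin{defn}
A \emph{crosspolytope} is the convex hull of $2d$ points $x\pm e_i$, where $x\in\R^d$ and $e_1,\ldots,e_d$ is a basis of $\R^d$. It is \emph{regular} if the $e_i$ are pairwise orthogonal and have the same length.
\end{defn}

\begin{defn}
A convex body $K\subset\R^d$ is \emph{non-angular} if, among any $d$ pairwise orthogonal lines through a point of $\partial K$, at least one meets $\inte K$.
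\end{defn}

Every smooth convex body has this property. The main theorem of~\cite{kar} and its companion for non-convex hypersurfaces read as follows.

\begin{thm}
\label{convex}
If $d=p^k$ is an odd prime power, then the boundary of every non-angular convex body $K\subset\R^d$ contains the vertices of a regular crosspolytope.
\end{thm}

\begin{thm}
\label{sphere}
Let $d=p^k$ be an odd prime power, and let $e_1,\ldots,e_d$ be a basis of $\R^d$ that is permuted transitively by an orthogonal action of $(Z_p)^k$. Then for every smoothly embedded $(d-1)$-sphere $H\subset\R^d$ there are $x\in\R^d$, $\lambda>0$ and $\rho\in SO(d)$ such that all the points $x\pm\lambda\rho e_i$ lie on $H$.
\end{thm}

The proof in~\cite{kar} computes a relative equivariant Euler class. This class is nonzero by a theorem of Volovikov~\cite{vol} on the equivariant cohomology of $SO(d)$, which rests on Borel's transgression theorem and on the Dickson invariants. Bodies that are not strictly convex are then reached by approximation, and non-convex spheres by an isotopy to an ellipsoid.

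None of this is needed here. Instead of studying all orthonormal frames, we write down an explicit $(d-1)$-parameter family of them. On this family a count of zeros expresses $2^d$ as an integer combination of the coefficients $\binom dj$, $0<j<d$, unless an inscribed crosspolytope exists. Since $p$ divides these coefficients, Theorem~\ref{convex} follows. The whole proof is in Sections~\ref{reduction}--\ref{count}. Section~\ref{nonconvex} obtains Theorem~\ref{sphere} from the same count.

Several ingredients come from earlier work. Measuring the chords through a variable center is taken from~\cite{kar}. The count by binomial coefficients is a degree version of an argument for configuration spaces of points in the plane, due to Vassiliev~\cite{vas} and developed in~\cite{kha,bz}; our ball $B$ plays the part of the permutahedron in~\cite{bz}. Assigning frames to configurations of points, compatibly with permutations, is the Berry--Robbins problem, solved for unitary frames and points in $\R^3$ by Atiyah (see~\cite{ab}). Lemma~\ref{frames} is a real, planar relative of that result. Lemma~\ref{weights} is the known shuffle relation for Parke--Taylor factors (see~\cite{fm}), used here over a finite field. All of these are proved below in the form we need.

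\section{Reduction to a statement about zeros}
\label{reduction}

Put $[d]=\{1,\ldots,d\}$ and $W=\{y\in\R^d : \sum y_i=0\}$, and let $\pi:\R^d\to W$ be the orthogonal projection. A \emph{frame} is a matrix $\rho\in O(d)$, with columns $\rho_1,\ldots,\rho_d$. We identify a permutation $\sigma\in\mathfrak S_d$ with its matrix, so that $(\sigma y)_{\sigma(i)}=y_i$ and $(\rho\sigma^{-1})_{\sigma(i)}=\rho_i$. By degree we mean the Brouwer degree over the origin, that is, the number of zeros counted with signs; see~\cite{gp} for this and for the other standard facts of differential topology that we use.

\begin{prop}
\label{zeros}
Let $d=p^k$ be an odd prime power, and let $G$ be either $\mathfrak S_d$ or a transitive subgroup of $\mathfrak S_d$ isomorphic to $(Z_p)^k$. Let $D\subset\R^N$ be a convex body, and let continuous maps
$$
\phi_0: D\to\R^N,\qquad \phi: D\times O(d)\to\R^N,\qquad s: D\times O(d)\to W
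$$
satisfy the following conditions:
\begin{enumerate}
\item[(a)] $\phi(x,\rho\sigma^{-1})=\phi(x,\rho)$ and $s(x,\rho\sigma^{-1})=\sigma s(x,\rho)$ for all $\sigma\in G$;
\item[(b)] for $x\in\partial D$ and every $\rho$, the segment $[\phi_0(x),\phi(x,\rho)]$ misses the origin;
\item[(c)] $\deg\phi_0$ is not divisible by $p$.
\end{enumerate}
Then $\phi$ and $s$ have a common zero.
\end{prop}

For Theorem~\ref{convex} we only need the case $G=\mathfrak S_d$.

\begin{proof}[Proof of Theorem~\ref{convex}]
Assume that $0\in\inte K$. For $x\in\inte K$ and a frame $\rho$, define $a_i,b_i>0$ by $x+a_i\rho_i\in\partial K$ and $x-b_i\rho_i\in\partial K$. These numbers are unique and bounded, so they depend continuously on $(x,\rho)$. Put
$$
\phi_0(x)=x,\qquad \phi(x,\rho)=\sum_i (b_i-a_i)\rho_i,\qquad s(x,\rho)=\pi(a_1+b_1,\ldots,a_d+b_d).
$$
At a common zero of $\phi$ and $s$ all the $a_i$ and $b_i$ are equal, which gives the required crosspolytope. Take $D=\theta K$ with $0<\theta<1$. Conditions (a) and (c) are clear, and we claim that (b) holds for $\theta$ close to $1$.

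If not, there is a sequence of pairs violating (b) that converges to some $(x,\rho)\in\partial K\times O(d)$, and along which $a_i\to\alpha_i$ and $b_i\to\beta_i$. Then the origin lies on the segment from $x$ to $\sum(\beta_i-\alpha_i)\rho_i$. Let $\nu$ be an outer normal of $K$ at $x$. As $\langle x,\nu\rangle>0$, we get a contradiction by showing that
$$
\sum_i(\beta_i-\alpha_i)\langle\rho_i,\nu\rangle>0.
$$
Reversing the $i$-th vector of the frames does not change this sum, so assume that all $\langle\rho_i,\nu\rangle\ge0$. If $\langle\rho_i,\nu\rangle>0$, then $\alpha_i=0$, because $x+\alpha_i\rho_i\in K$. So no term is negative. By non-angularity, $x-\tau\rho_i\in\inte K$ for some $i$ and some real $\tau$. This forces $\langle\rho_i,\nu\rangle>0$ and $\beta_i\ge\tau>0$, so the $i$-th term is positive.
\end{proof}

\section{A family of frames}

We write an ordering of $[d]$ as a word $w$ in which every index occurs once. Permutations act on words letter by letter.

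\begin{lem}
\label{frames}
Let $d$ be odd. To every ordering $w$ and every $y\in W$ one can assign a set $R_w(y)$ of $2^d$ frames in such a way that:
\begin{enumerate}
\item[(i)] for fixed $w$, the elements of $R_w(y)$ are the values at $y$ of $2^d$ smooth maps $W\to O(d)$, called the \emph{branches} of $R_w$;
\item[(ii)] $R_{\sigma w}(\sigma y)=R_w(y)\sigma^{-1}$ for all $\sigma\in\mathfrak S_d$;
\item[(iii)] $R_w(y)$ depends on $w$ only through the order of the pairs $i,j$ with $|y_i-y_j|<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth function $\psi\ge0$ with $\psi(0)>0$ that vanishes outside $(-1,1)$, and put
$$
z_i=y_i+\sqrt{-1}\sum_{j\text{ precedes }i\text{ in }w}\psi(y_i-y_j).
$$
These complex numbers are distinct: if $y_i=y_l$ and $i$ precedes $l$, then the sum for $l$ exceeds the sum for $i$ by at least $\psi(0)$. Choose square roots $\mu_i=\prod_{j\ne i}(z_i-z_j)^{-1/2}$. There are $2^d$ choices, and each extends smoothly over the simply connected space $W$.

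Write $d=2m+1$. The complex polynomials $g$ of degree at most $m$ whose coefficient $g_m$ of $z^m$ is real form a real vector space of dimension $d$. Identify it with $\R^d$ once and for all, and define vectors $\ell_1,\ldots,\ell_d\in\R^d$ by
$$
\langle\ell_i,g\rangle=\re\bigl(\mu_i g(z_i)\bigr).
$$
These vectors form a basis. Indeed, comparing the coefficients of $z^{d-1}$ in the Lagrange interpolation formula for $g^2$ gives
\begin{equation}
\label{lagrange}
\sum_i\bigl(\mu_i g(z_i)\bigr)^2=g_m^2\ge0.
\end{equation}
If $g$ is orthogonal to all $\ell_i$, then every term on the left is the square of a purely imaginary number. So all the terms vanish, $g$ has $d$ roots, and $g=0$.

Let $L$ be the matrix with columns $\ell_i$, and take the frame $\rho=L(L^TL)^{-1/2}$. Permuting the columns of $L$, or changing their signs, does the same to $\rho$. Hence the choices of the $\mu_i$ give $2^d$ distinct frames, and we let $R_w(y)$ be the set of them. Properties (i)--(iii) are immediate from the formulas.
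\end{proof}

\section{Counting the zeros}
\label{count}

We turn to Proposition~\ref{zeros}. Suppose that $\phi$ and $s$ have no common zero. This assumption, as well as (b) and (c), survives small perturbations. After approximating by polynomials and averaging over $G$, we may therefore assume that $\phi_0$, $\phi$ and $s$ are smooth.

Let $B\subset W$ be a closed ball centered at the origin, so large that the coordinates of every $y\in\partial B$, arranged by size, have a gap longer than $1$. Let $S(y)$ be the set of indices of the coordinates above the highest such gap. It is a nonempty proper subset of $[d]$, and $S(\sigma y)=\sigma S(y)$.

For each ordering $w$ and each branch $\beta$ of $R_w$, define $h_\beta: D\times B\times[0,1]\to\R^N\times W$ by
$$
h_\beta(x,y,t)=(1-t)\bigl(\phi_0(x),y\bigr)+t\bigl(\phi(x,\rho),s(x,\rho)\bigr)
+\bigl(q,\pi(\langle A\rho_1,\rho_1\rangle,\ldots,\langle A\rho_d,\rho_d\rangle)\bigr),
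$$
where $\rho=\beta(y)$. The vector $q\in\R^N$ and the $d\times d$ matrix $A$ are small, are the same for all $\beta$, and serve only for general position.

For small $(q,A)$ the map $h_\beta$ has no zeros with $x\in\partial D$, none with $t=1$, and none with $t=0$ and $y\in\partial B$. So its zeros on the boundary of $D\times B\times[0,1]$ lie in the bottom $\inte D\times\inte B\times\{0\}$ or in the side
$$
M=\inte D\times\partial B\times(0,1).
$$
On the bottom, $h_\beta$ is close to $(\phi_0(x),y)$ and has degree $\deg\phi_0$. The whole boundary is a sphere of the same dimension as the Euclidean space $\R^N\times W$, so the total degree on it is zero. Thus, for a suitable orientation of $M$, every $h_\beta$ has degree $\deg\phi_0$ on $M$.

For fixed $\rho$, the last summand of $h_\beta$ is a surjective linear function of $(q,A)$. By the parametric form of Sard's theorem, we can choose $(q,A)$ so that the origin is a regular value of all the maps $h_\beta|_M$. Each of them then has finitely many zeros, and each zero has a sign. Let $n(w,S)$ be the sum of the signs of the zeros $(x,y,t)\in M$ with $S(y)=S$, taken over all branches of $R_w$. Then for every $w$
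\begin{equation}
\label{total}
\sum_{\emptyset\ne S\subsetneq[d]} n(w,S)=2^d\deg\phi_0.
\end{equation}

The numbers $n(w,S)$ have two properties.

First, $n(w,S)$ depends only on the subwords $u$ and $v$ of $w$ formed by the letters in $S$ and the letters outside $S$. Indeed, near a point $y$ with $S(y)=S$, the coordinates indexed by $S$ exceed the others by more than $1$. By (iii), the branches near $y$ do not depend on how $u$ and $v$ are interleaved. So we may write $n(w,S)=n(u,v)$.

Second,
\begin{equation}
\label{symmetry}
n(\sigma u,\sigma v)=n(u,v)\quad\text{for all }\sigma\in G.
\end{equation}
Indeed, by (ii) the formula $\beta'(\sigma y)=\beta(y)\sigma^{-1}$ matches the branches $\beta$ of $R_w$ with the branches $\beta'$ of $R_{\sigma w}$, and by (a)
$$
h_{\beta'}(x,\sigma y,t)=(\mathrm{id}\times\sigma)\,h_\beta(x,y,t).
$$
Matching zeros have equal signs, since $\sigma$ multiplies the orientations of both $M$ and $\R^N\times W$ by $\det\sigma$.

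Now let $G=\mathfrak S_d$. By~\eqref{symmetry}, $n(u,v)$ depends only on the length $j$ of $u$. Calling it $n_j$, we rewrite~\eqref{total} as
$$
2^d\deg\phi_0=\sum_{j=1}^{d-1}\binom dj n_j.
$$
The right side is divisible by $p$, because $(1+X)^{p^k}\equiv1+X^{p^k}\pmod p$. The left side is not. This contradiction proves Proposition~\ref{zeros} for $G=\mathfrak S_d$, and with it Theorem~\ref{convex}.\qed

\section{Symmetric crosspolytopes and non-convex hypersurfaces}
\label{nonconvex}

For $G\cong(Z_p)^k$ we add up the equations~\eqref{total} with weights. Identify $[d]$ with the field $\mathbb F_d$ so that $G$ acts by translations. To a word with distinct letters assign the weight
$$
c(a_1a_2\ldots a_r)=\frac1{(a_1-a_2)(a_2-a_3)\cdots(a_{r-1}-a_r)}\in\mathbb F_d,
$$
a single letter having weight $1$. Translations preserve weights. Let $\Sh(u,v)$ be the set of \emph{shuffles} of $u$ and $v$, that is, of the words obtained by interleaving them.

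\begin{lem}
\label{weights}
Let $u$ and $v$ be nonempty words with no common letter. Then
$$
\sum_{w\in\Sh(u,v)}c(w)=0,\qquad \sum_{w\in\Sh(u,v)}c(\xi w)=c(\xi u)\,c(\xi v),
$$
where $\xi$ is any letter not occurring in $u$ or $v$.
\end{lem}

\begin{proof}
The second identity is trivial when a word is empty, and we use induction on the total length. Let $u$ begin with $a$, and $v$ with $b$. By the second identity for shorter words, the shuffles beginning with $a$ have total weight $c(u)c(av)=c(u)c(v)/(a-b)$. Likewise, those beginning with $b$ have total weight $c(u)c(v)/(b-a)$. Adding gives the first identity. Dividing by $\xi-a$ and $\xi-b$ respectively, and then adding, gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zeros} for $G\cong(Z_p)^k$]
The group $G$ acts freely on the pairs $(w,S)$, and $c(w)n(w,S)$ is constant on orbits by~\eqref{symmetry}. We sum this quantity over the orbits in two ways.

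Represent each orbit by the pair in which the subword $u$ begins with $0$. The sum becomes $\sum_{u,v}n(u,v)\sum_{w\in\Sh(u,v)}c(w)$, which is zero by Lemma~\ref{weights}.

Now represent each orbit by the pair in which $w$ begins with $0$. By~\eqref{total}, the sum is $2^d\deg\phi_0$ times the total weight of such orderings. Inserting the nonzero letters one at a time and using the second identity of Lemma~\ref{weights}, we find that this total weight is $\prod_{a\ne0}(-a)^{-1}\ne0$. So $2^d\deg\phi_0=0$ in $\mathbb F_d$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
It suffices to find $\rho\in O(d)$, because $d$ is odd and $-\rho$ gives the same points. Let $G\subset\mathfrak S_d$ be the group by which $(Z_p)^k$ permutes the basis, and let $E$ be the matrix with columns $e_i$. The Gram matrix $E^TE$ commutes with $G$, and so does $(E^TE)^{1/2}$, which differs from $E$ by an orthogonal factor on the left. Hence we may assume that $\sigma e_i=e_{\sigma(i)}$ for all $\sigma\in G$.

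Choose a Morse function $f$ on $\R^d$ that is negative inside $H$, is positive outside $H$, has $0$ as a regular value, and tends to $+\infty$ at infinity. For $x\in\R^d$, $\lambda\ge0$ and a frame $\rho$, put $f_i^\pm=f(x\pm\lambda\rho e_i)$ and define $T\in\R^d$ by
$$
\langle T,\rho e_i\rangle=\frac{f_i^+-f_i^-}{2\lambda},\qquad i\in[d].
$$
This vector extends continuously to $\lambda=0$, where it equals $\nabla f(x)$. On a large half-ball $D=\{(x,\lambda):\lambda\ge0,\ |x|^2+\lambda^2\le r^2\}$ consider
$$
\phi_0=\bigl(\nabla f(x),\,f(x)+\lambda\bigr),\qquad
\phi=\Bigl(T,\ \frac1{2d}\sum_i(f_i^++f_i^-)\Bigr),\qquad
s=\pi\bigl((f_i^++f_i^-)_{i\in[d]}\bigr).
$$

Condition (a) holds, since replacing $\rho$ by $\rho\sigma^{-1}$ only renumbers the vectors $\rho e_i$. On the flat part of $\partial D$ we have $\phi=\phi_0=(\nabla f,f)\ne0$. On the spherical part the last coordinates of both $\phi$ and $\phi_0$ are positive if $r$ is large. This gives (b).

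The zeros of $\phi_0$ are the points $(x,-f(x))$, where $x$ is a critical point of $f$ in the compact domain $\Omega$ bounded by $H$. The Jacobian of $\phi_0$ at such a zero is the Hessian determinant of $f$. The field $\nabla f$ points outward along $H$, so by the Poincar\'e--Hopf theorem $\deg\phi_0=\chi(\Omega)$. As $d$ is odd, $\chi(\Omega)=\chi(H)/2=1$. This gives (c).

So $\phi$ and $s$ have a common zero. There $\lambda>0$, the differences $f_i^+-f_i^-$ vanish, and the sums $f_i^++f_i^-$ are equal and add up to zero. Hence all $f_i^\pm=0$.
\end{proof}

\section{Conclusion}

The last proof uses the shape of $H$ only through $\chi(\Omega)$. So Theorem~\ref{sphere} holds for the boundary of any compact smooth domain $\Omega\subset\R^d$ with $\chi(\Omega)\not\equiv0\pmod p$.

The proof of Theorem~\ref{convex} also works for $d=2^k$, a case known from~\cite{kar-two}. For even $d$, use in Lemma~\ref{frames} all complex polynomials of degree less than $d/2$; the sum in~\eqref{lagrange} is then zero. The maps $\phi$ and $s$ of Section~\ref{reduction} do not change when a vector of the frame is reversed, and we keep this property by averaging over sign changes when smoothing. Then the $2^d$ branches contribute equally, and the factor $2^d$ cancels in~\eqref{total}.

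Our count proves existence only. We have not attempted to recover the lower bound for the dimension of the family of inscribed crosspolytopes, which is noted at the end of~\cite{kar}.

\end{document}
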